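\documentclass[11pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\mC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\sd}{\mathsf d}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title[A logarithmic chaos decomposition of nodal volumes]{A logarithmic chaos decomposition of Gaussian nodal volumes and its exact rate of convergence}
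\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Wiener--It\^o chaos decomposition of the nodal volume of a Gaussian field on an $n$-dimensional Riemannian manifold, possibly with boundary. Stecconi and Todino computed it for centered $\mC^2$ fields with non-degenerate first jet, as a sum of products of two Hermite polynomials. We give a formula with a single Hermite polynomial, valid for $\mC^1$ fields with arbitrary mean and possibly degenerate differential. For centered fields it yields a sharp covariance bound that can be summed over the order $q$ of the chaos, in place of a bound with a factor $2^q$.

For every non-degenerate $\mC^2$ field on a compact manifold, we then show that the components of order at least $Q$ have total variance $(2\kappa/n+o(1))Q^{-n/2}$, with $\kappa$ explicit. On a connected manifold, $\kappa$ is positive unless the field is pulled back from a linear field on $S^n$. In particular, only such fields can have constant nodal volume.
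\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notations}
\begin{enumerate}[(i)]
\item $M$ is a $\mC^2$ manifold of dimension $n\ge1$, possibly with boundary, with a $\mC^1$ Riemannian metric $g$. Integrals over $M$, $\de M$, $T_xM$ and the unit sphere $S(T_xM)$ refer to the volumes induced by $g$. The volume of $S^n$ is $s_n$.
\item Gaussian fields are not assumed centered. Given a field $\phi$, let $H$ be the closed span in $L^2$ of the variables $\phi(x)-\E\phi(x)$. We work with the $\sigma$-algebra generated by $H$, and set $\G:=\R\oplus H\subset L^2$. Almost sure convergence in $\G$ implies convergence in $L^2$, so a field of class $\mC^r$ defines a $\mC^r$ map $M\to\G$.
\item If $X\in\G$ has standard deviation $\sigma(X)>0$, we write
\[X=\sigma(X)\big(m(X)+\gamma(X)\big),\qquad m(X)\in\R,\quad \gamma(X)\sim\mathcal N(0,1).\]
\item The Hermite polynomials are given by $\sum_qH_q(x)t^q/q!=e^{tx-t^2/2}$. The $q$-th chaos $W_q$ is the closed span of the $H_q(\gamma)$, for unit vectors $\gamma\in H$. We have $\E\{H_q(\gamma)H_q(\gamma')\}=q!\,(\E\gamma\gamma')^q$, see \cite{NP}.
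\end{enumerate}

\subsection{Main result on the chaos decomposition}
\subsubsection{Nodal volumes and their components}
The \emph{nodal measure} of $\phi$ is $\cL_\phi(A):=\mathcal H^{n-1}(\phi^{-1}(0)\cap A)$, where $\mathcal H^{n-1}$ is the Hausdorff measure of $(M,g)$. We do not assume square integrability, so we define the \emph{$q$-th chaos component} of a variable $F$ as the unique $F[q]\in W_q$, if there is one, such that
\[\E\{F H_q(\gamma)\}=\E\{F[q]H_q(\gamma)\}\quad\text{for all unit }\gamma\in H.\]
For $F\in L^2$ this is the orthogonal projection on $W_q$.

\subsubsection{The formula of Stecconi and Todino}
For a centered field $f$ of unit variance, put $\|u\|_{g^f}^2:=\E\{d_xf(u)^2\}$. Suppose that $M$ is compact, $f$ is $\mC^2$ and $\|u\|_{g^f}>0$ for $u\ne0$. By \cite[Theorem 1.2]{ST}, the odd components vanish, and the even ones are
\begin{equation}\label{eq:ST}
\cL_f(dx)[q]=\sum_{a+b=q/2}\frac{\Theta(a,b)}{s_n}\int_{S(T_xM)}H_{2a}(f(x))H_{2b}\Big(\frac{d_xf(u)}{\|u\|_{g^f}}\Big)\|u\|_{g^f}\,du\,dx,
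\end{equation}
with explicit coefficients $\Theta(a,b)$. This comes from multiplying the expansions of $\delta_0(f(x))$ and $\|d_xf\|$. We shall instead obtain their product from one function of one Gaussian variable, namely the logarithm of the first order Taylor polynomial of the field.

\subsubsection{Main formula}
For a function $F$ on $T_xM$, let
\begin{equation}\label{eq:D}
\cD_vF(v):=\frac1{\pi s_n}\int_{T_xM}\frac{F(v)+F(-v)-2F(0)}{\|v\|^{n+1}}\,dv.
\end{equation}
This is $-\frac1\pi(-\Delta)^{1/2}F(0)$. Let $\ell(t):=\E\log|t+\gamma|$, with $\gamma\sim\mathcal N(0,1)$. The chaos components of $\log|X|$ are $P_0(X):=\log\sigma(X)+\ell(m(X))$ and, for $q\ge1$,
\begin{equation}\label{eq:P}
P_q(X):=\frac{\ell^{(q)}(m(X))}{q!}H_q(\gamma(X)),\qquad
\ell^{(q)}(t)=-\int_0^\infty s^{q-1}e^{-s^2/2}\cos\Big(st+\frac{q\pi}2\Big)ds.
\end{equation}

\begin{theorem}\label{thm:chaos}
Let $\phi$ be a Gaussian field of class $\mC^1$ on $M$, and let $A$ be a Borel set contained in a compact subset of $\{x:\Var\phi(x)>0\}$. Then, for all $q\ge0$,
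\begin{equation}\label{eq:main}
\cL_\phi(A)[q]=\int_A\cD_v\,P_q\big(\phi(x)+d_x\phi(v)\big)\,dx,
\end{equation}
the integrals being absolutely convergent in $L^2$. Moreover, $\cL_\phi(A)\in L^2$ if and only if $\sum_q\E\{\cL_\phi(A)[q]^2\}<\infty$, and then $\cL_\phi(A)=\sum_q\cL_\phi(A)[q]$.
\end{theorem}

The proof is in Section \ref{sec:chaos}. Only the set where $\phi$ is deterministic is left out. Taking $\phi=f-t$ gives all level sets, including the components of odd order, which for $t\neq0$ do not vanish in general and are not displayed in \cite[Section 1.5]{ST}.

\subsubsection{Exact formula for the variance}
Set
\begin{equation}\label{eq:aq}
a_q:=\frac{2^{q-2}\Gamma(q/2)^2}{q!}=\frac{\sqrt\pi\,\Gamma(q/2)}{2q\,\Gamma((q+1)/2)}\sim\sqrt{\frac\pi2}\,q^{-3/2}.
\end{equation}
Let $f$ be centered, of unit variance and of class $\mC^1$, with covariance $C(x,y)$. Denote by $\hat C_{x,y}(v,w)$ the correlation coefficient of $f(x)+d_xf(v)$ and $f(y)+d_yf(w)$. Theorem \ref{thm:chaos} and the covariance of two Hermite polynomials give the following, with no diagram formula.

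\begin{corollary}\label{cor:var}
For $q\ge2$ even and $A$ relatively compact,
\[\Var\cL_f(A)[q]=\int_{A\times A}K_q(x,y)\,dx\,dy,\qquad K_q(x,y):=a_q\,\cD_v\cD_w\,\hat C_{x,y}(v,w)^q.\]
\end{corollary}

\subsection{Covariance bound}
Let $\lambda(x)^2:=\E\|d_xf\|^2$, and let $\rho(x,y):=\sup_{v,w}|\hat C_{x,y}(v,w)|$ be the maximal correlation of the first jets at $x$ and $y$. Thus $|C|\le\rho\le1$, and $K_q=0$ where $\rho=0$.

\begin{theorem}\label{thm:bound}
There is an absolute constant $c_0$ such that, for every centered $\mC^1$ field $f$ of unit variance and every even $q\ge2$,
\begin{equation}\label{eq:bound}
|K_q(x,y)|\le c_0\,\frac{\lambda(x)\lambda(y)\,\rho^q}{\sqrt q\,\big(1+q(1-C^2/\rho^2)\big)},
\end{equation}
where $C=C(x,y)$ and $\rho=\rho(x,y)$. For every even $Q\ge2$ and $A$ relatively compact,
\begin{equation}\label{eq:tail}
\E\Big\{\Big(\cL_f(A)-\sum_{q<Q}\cL_f(A)[q]\Big)^2\Big\}\le c_0\int_{A\times A}\frac{\lambda(x)\lambda(y)\,\rho(x,y)^Q}{\sqrt{1-C(x,y)^2}}\,dx\,dy.
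\end{equation}
\end{theorem}

The proof is in Section \ref{sec:bound}. In \cite[Theorem 1.10]{ST}, $|K_q|$ is bounded by a dimensional constant times $2^q\lambda(x)\lambda(y)\|j''_{x,y}C\|_{g^f}^q$. The last norm is the largest absolute correlation of a value or directional derivative at $x$ with one at $y$. That bound grows exponentially near the diagonal. Since $\rho\le2\|j''_{x,y}C\|_{g^f}$, it follows from \eqref{eq:bound}, up to the constant. We show in Section \ref{sec:examples} that \eqref{eq:bound} is sharp.

\subsection{The exact rate of convergence}
We now assume that
\begin{equation}\label{ND}
\begin{gathered}
M\text{ is compact},\quad f\text{ is a }\mC^2\text{ Gaussian field},\quad \Var f(x)=1,\\
j^1_xf:=(f(x),d_xf)\text{ has a density for every }x\in M.
\end{gathered}
\end{equation}
These are the hypotheses of \eqref{eq:ST}, except that the mean is arbitrary. Unit variance is only a normalization.

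\subsubsection{The constant}
Write $x\sim y$ if $f(y)=\e_{xy}f(x)$ almost surely, for a sign $\e_{xy}$. The equivalence classes are finite. They are often singletons, but antipodal points are equivalent for random spherical harmonics. Let $p(y)$ be the density at $0$ of $j^1_yf$ in the Euclidean space $\R\times T_y^*M$, and let $\E_y$ be the expectation given $j^1_yf=0$. Define $p^\de$ and $\E^\de_y$ in the same way from $f|_{\de M}$, and let $\nu$ be the outer normal. Put
\begin{align*}
\cI&:=\int_M\sum_{y\sim x}p(y)\int_{S(T_xM)}\int_{S(T_yM)}\E_y\sqrt{\big(\e_{xy}\Hess_xf(u,u)\Hess_yf(u',u')\big)_+}\;du'\,du\,dx,\\
\cB&:=\int_{\de M}\ \sum_{y\sim x,\ y\in\de M}p^\de(y)\,\E_y^\de\big\{\sgn\big(\e_{xy}\,\de_\nu f(x)\,\de_\nu f(y)\big)\big\}\,dx.
\end{align*}
For almost every $x$, the conditioning in $\cI$ also forces $d_xf=0$ (Lemma \ref{lem:limit}), so the Hessians may be computed in any charts.

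\subsubsection{Asymptotics of the components}
\begin{theorem}\label{thm:rate}
Assume \eqref{ND}. Then $\cI,\cB\ge0$ and $\Var\cL_f(M)[q]=O(q^{-n/2-1})$. With
\[\kappa:=\frac{(2\pi)^n}{s_n^2}\,\cI+(2\pi)^{n-2}\,\cB,\]
we have
\begin{equation}\label{eq:rate}
\lim_{Q\to\infty}Q^{n/2}\,\E\Big\{\Big(\cL_f(M)-\sum_{q<Q}\cL_f(M)[q]\Big)^2\Big\}=\frac{2\kappa}n.
\end{equation}
If $f$ is centered, then moreover
\begin{equation}\label{eq:termwise}
\lim_{q\to\infty,\ q\text{ even}}q^{n/2+1}\Var\cL_f(M)[q]=2\kappa.
\end{equation}
\end{theorem}

This is proved in Section \ref{sec:rate}. The field is fixed here: unlike in Theorem \ref{thm:bound}, no uniformity in $f$ is claimed.

\subsection{Rigidity and cancellations}
The \emph{rank} of $f$ is the dimension of the span of $\{f(x):x\in M\}$ in $\G$. Under \eqref{ND} it is at least $n+1$.

\begin{theorem}\label{thm:rigid}
Assume \eqref{ND}, with $M$ connected. The following are equivalent:
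\begin{enumerate}[(a)]
\item $\cI=0$;
\item $f$ has rank $n+1$;
\item $f=\langle\Phi,X\rangle$, where $\Phi\colon M\to S^n$ is an immersion and $X$ is a Gaussian vector in $\R^{n+1}$ with identity covariance.
\end{enumerate}
In all other cases $\kappa>0$. Then $\cL_f(M)$ is not constant and has infinitely many non-zero components. If $f$ is centered, these include all those of large even order.

If $\de M=\emptyset$ and $n\ge2$, then $\cL_f(M)$ is almost surely constant if and only if (c) holds with a diffeomorphism $\Phi$ and the preimages of all equators have the same volume.
\end{theorem}

Berry's cancellation is the vanishing of the second component. One might hope to strengthen Theorem \ref{thm:rigid} by showing that the fourth component, or at least one of bounded order, always survives. This is false.

\begin{proposition}\label{prop:cancel}
Let $(M,g_0)$ be smooth, compact and connected, with $n\ge2$, and let $Q\ge2$. There are a smooth centered field $f$ of rank $2n+2$ satisfying \eqref{ND} and a smooth metric $g$ conformal to $g_0$ such that $\cL_f(M)[q]=0$ for $1\le q\le Q$.
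\end{proposition}

Both statements are proved in Section \ref{sec:rigid}.

\section{Examples and related results}

\subsection{Examples}\label{sec:examples}
Let $f$ be centered with unit variance, let $q\ge1$, and put
\[J_sF(s):=\int_0^{\pi/2}\frac{F(s)+F(-s)-2F(0)}{\sin^2s}\,ds.\]
In \eqref{eq:main}, substitute $v=ru$ with $\|u\|=1$ and $r\|u\|_{g^f}=\tan s$. Since $P_q(tX)=P_q(X)$ for $t\neq0$, we get
\begin{equation}\label{eq:circle}
\cL_f(dx)[q]=\frac1{\pi s_n}\int_{S(T_xM)}J_sP_q\Big(f(x)\cos s+\frac{d_xf(u)}{\|u\|_{g^f}}\sin s\Big)\|u\|_{g^f}\,du\,dx.
\end{equation}
The integrand is zero when $\|u\|_{g^f}=0$.

\subsubsection{The second chaos}
Here $P_2=H_2/2$, and $J_sP_2(X\cos s+Y\sin s)=\frac\pi2(Y^2-X^2)$ for orthonormal $X,Y\in H$. So \eqref{eq:circle} gives back \cite[Corollary 1.3]{ST}.

\subsubsection{Sharpness of the covariance bound}
Take $n=1$, $0<\rho\le1$, $0\le\theta<\pi/2$, and a smooth process whose jets at two points are
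\[(\gamma_1,\gamma_2)\quad\text{and}\quad\big(\rho(\gamma_1\cos\theta+\gamma_2\sin\theta)+\sqrt{1-\rho^2}\,\gamma_3,\ \gamma_4\big),\]
with $\gamma_i$ orthonormal. Then $1-C^2/\rho^2=\sin^2\theta$, and for even $q$,
\[K_q=\pi^{-4}a_q\rho^q\cdot J_s\cos^q(s-\theta)\cdot J_t\cos^qt.\]
By Laplace's method, $J_t\cos^qt\sim-\sqrt{2\pi q}$, while $J_s\cos^q(s-\theta)\sim\sqrt{2\pi/q}\,\sin^{-2}\theta$ for $\theta>0$. For all these $\rho$ and $\theta$, the ratio of the two sides of \eqref{eq:bound} therefore tends to the same positive constant.

\subsubsection{Linear fields}
For $f(x)=\gamma_1\cos x+\gamma_2\sin x$ on $M=[0,\pi/2]$, the number of zeros is $\frac12(1-\sgn\gamma_1\sgn\gamma_2)$. Hence $\sum_{q\ge1}z^q\Var\cL_f(M)[q]=\pi^{-2}\arcsin^2z$, whose even coefficients are $2a_q/\pi^2$. This agrees with \eqref{eq:termwise}, where $\cI=0$ and $\cB=2/\sqrt{2\pi}$. For a linear field on a hemisphere, the nodal volume is constant, and the terms $y=x$ and $y=-x$ of $\cB$ cancel. So the terms $y\ne x$ cannot be omitted.

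\subsection{Related results}
Chaos expansions of level functionals go back to Slud \cite{Slud} and Kratz and Le\'on \cite{KL}; see \cite{MPRW,MRT} for random waves and \cite{PiS} for spin fields. The closest work is \cite{ST}, from which we take the idea of averaging over tangent directions. Its authors combine \eqref{eq:ST} with the Kac--Rice formula in \cite{ST2} to estimate the variance for Riemannian random waves. The variances of the individual components for stationary processes on the line are studied in \cite{ABF}. Inequality \eqref{eq:tail} is an analogue, for a singular functional, of Arcones' inequality \cite[Lemma 1]{Arc}.

Expanding $\log|f|$ and then applying the Laplacian is the method of Sodin and Tsirelson \cite{SoT} for complex zeros. Theorem \ref{thm:chaos} is a real counterpart, based on the classical fact that $-\frac1\pi\log|t|$ is a fundamental solution of $(-\Delta)^{1/2}$ on the line.

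Some decay in $q$ is implied by the Malliavin differentiability results of Angst and Poly \cite{AP} and Peccati and Stecconi \cite{PS}. For centered fields satisfying \eqref{ND}, the latter give $\sum_qq\Var\cL_f(M)[q]<\infty$ when $n\ge4$. Non-constancy of the nodal volume is proved in \cite{AP} for stationary fields. On manifolds it is a hypothesis of \cite[Theorem 1.3(i)]{PS}: for such centered fields with $n\ge2$, the law of a non-constant nodal volume has a non-zero absolutely continuous part. By Theorem \ref{thm:rigid}, on a connected manifold this hypothesis holds as soon as the rank exceeds $n+1$.

\section{The chaos expansion of the nodal volume}\label{sec:chaos}

\subsection{The chaos expansion of the logarithm}
For $\e>0$, Frullani's formula reads
\begin{equation}\label{eq:frullani}
l_\e(a):=\tfrac12\log(a^2+\e^2)=\int_0^\infty\big(e^{-s}-e^{-\e s}\cos sa\big)\frac{ds}s.
\end{equation}
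If $X\sim\mathcal N(\mu,\sigma^2)$ with $\sigma>0$, it follows that
\begin{equation}\label{eq:Elog}
\E\,l_\e(X)=\int_0^\infty\big(e^{-s}-e^{-\e s-\sigma^2s^2/2}\cos s\mu\big)\frac{ds}s,
\end{equation}
and this persists at $\e=0$. We obtain the formula for $\ell^{(q)}$ in \eqref{eq:P}, and also $\ell\ge\ell(0)$.

Let $\gamma\in H$ be a unit vector. By the Cameron--Martin theorem, the density $e^{t\gamma-t^2/2}$ shifts each $X\in\G$ by $t\Cov(X,\gamma)$. So, with $c:=\E\{\gamma(X)\gamma\}$,
\begin{equation}\label{eq:CM}
\E\big\{\log|X|\,e^{t\gamma-t^2/2}\big\}=\log\sigma(X)+\ell(m(X)+tc).
\end{equation}
The $q$-th derivative of the right side at $t=0$ is $\E\{P_q(X)H_q(\gamma)\}$. Thus $P_q(X)=(\log|X|)[q]$.

\subsection{The Kac--Rice density as a half-Laplacian}
Polar coordinates, together with $\int_0^\infty(1-\cos r)r^{-2}dr=\pi/2$ and $\int_{S^{n-1}}|u_1|\,du=s_n/\pi$, give
\begin{equation}\label{eq:cos}
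\int_{\R^n}\frac{1-\cos\langle\xi,v\rangle}{\|v\|^{n+1}}\,dv=\frac{s_n}2\|\xi\|.
\end{equation}

\begin{lemma}\label{lem:KR}
Let $(X,Y)$ be a Gaussian vector in $\R\times\R^n$ such that $X$ has a density $p_X$. Then
\[\cD_v\,\E\log|X+\langle Y,v\rangle|=p_X(0)\,\E\{\|Y\|\mid X=0\}.\]
\end{lemma}

\begin{proof}
By \eqref{eq:frullani},
\[l_\e(a+b)+l_\e(a-b)-2l_\e(a)=2\int_0^\infty e^{-\e s}\cos(sa)(1-\cos sb)\frac{ds}s.\]
Take $a=X$ and $b=\langle Y,v\rangle$. By \eqref{eq:cos}, which also justifies the use of Fubini's theorem,
\[\cD_v\,\E\,l_\e(X+\langle Y,v\rangle)=\E\Big\{\frac{\e\,\|Y\|}{\pi(X^2+\e^2)}\Big\}.\]
As $\e\to0$, the right side tends to $p_X(0)\E\{\|Y\|\mid X=0\}$, because $t\mapsto p_X(t)\E\{\|Y\|\mid X=t\}$ is bounded and continuous.

On the left we use dominated convergence. Let $\sigma(v):=\sigma(X+\langle Y,v\rangle)$. Near $v=0$ it is bounded below, so by \eqref{eq:Elog} the second $v$-derivatives of $\E\,l_\e(X+\langle Y,v\rangle)$ are bounded uniformly in $\e$. For all $v$ and $\e\le1$,
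\[\log\sigma(v)+\ell(0)\le\E\,l_\e(X+\langle Y,v\rangle)\le\log\big(1+\E|X|+\|v\|\,\E\|Y\|\big).\]
Both bounds are integrable against $(1+\|v\|)^{-n-1}dv$, as $\sigma(v)^2$ is a non-zero polynomial of degree at most two.
\end{proof}

The absolute integrals in this proof stay bounded when $\sigma(X)$ is bounded below and $(X,Y)$ is bounded in $L^2$.

\subsection{Proof of Theorem \ref{thm:chaos}}
We use the Kac--Rice formula of \cite[Theorem 2.2]{AAL}: for a $\mC^1$ Gaussian field $\phi$ with positive variance on an open subset of $\R^n$, and any Borel subset $A$,
\[\E\cL_\phi(A)=\int_Ap_{\phi(x)}(0)\,\E\{\|d_x\phi\|\mid\phi(x)=0\}\,dx.\]
It extends to our setting. Indeed, $\cL_\phi(A\cap\de M)=0$ almost surely by Fubini's theorem. The rest of $A$ can be cut into countably many pieces, each lying in a chart where $g$ is as close as we wish to the Euclidean metric.

Fix a unit $\gamma\in H$. Apply the formula to the $\mC^1$ field $\phi+t\Cov(\phi,\gamma)$, and use Lemma \ref{lem:KR} and \eqref{eq:CM}. We get
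\begin{equation}\label{eq:gen}
\E\big\{\cL_\phi(A)e^{t\gamma-t^2/2}\big\}=\int_A\cD_v\big[\log\sigma+\ell(m+tc)\big]dx<\infty\qquad(t\in\R).
\end{equation}
Here $\sigma,m,c$ refer to $\phi(x)+d_x\phi(v)$. For each $x$, $\sigma$ vanishes at most on a proper affine subspace of $T_xM$. In particular, $\cL_\phi(A)e^{|t\gamma|}$ is integrable for all $t$.

For $q\ge1$, the $q$-th $t$-derivative of the bracket is $\ell^{(q)}(m+tc)c^q$. It is bounded, and has bounded second $v$-derivatives near $v=0$, uniformly in $x\in A$ and $|t|\le1$. The same is true of the $W_q$-valued function $P_q(\phi(x)+d_x\phi(v))$. So the right side of \eqref{eq:main} converges absolutely in $W_q$, and we may differentiate \eqref{eq:gen} under the integrals. At $t=0$ we obtain
\[\E\{\cL_\phi(A)H_q(\gamma)\}=\E\Big\{H_q(\gamma)\int_A\cD_vP_q(\phi(x)+d_x\phi(v))\,dx\Big\},\]
which is \eqref{eq:main}.

Finally, suppose that $S:=\sum_q\cL_\phi(A)[q]$ converges in $L^2$. All Taylor coefficients of the entire function $z\mapsto\E\{(\cL_\phi(A)-S)e^{z\gamma-z^2/2}\}$ vanish. So $\E\{(\cL_\phi(A)-S)e^{ih}\}=0$ for every $h\in H$, and therefore $\cL_\phi(A)=S$. The converse is Parseval's identity.\qed

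\section{Covariance bounds}\label{sec:bound}

\subsection{The covariance of two logarithms}
For $q\ge1$, put $e_q:=a_q^{-1/2}P_q$. Let $c(X,Y):=\E\{\gamma(X)\gamma(Y)\}$ and $\sd(X,Y):=\sqrt{1-c(X,Y)^2}$. The latter is the operator norm of the difference of the projections on $\gamma(X)$ and $\gamma(Y)$, so it satisfies the triangle inequality. By \eqref{eq:P} and \eqref{eq:aq},
\begin{equation}\label{eq:k}
k_q(X,Y):=\E\{e_q(X)e_q(Y)\}=\psi_q(m(X))\,\psi_q(m(Y))\,c(X,Y)^q,
\end{equation}
where $\psi_q(t):=\E\cos(tR_q+q\pi/2)$ and $R_q$ is a chi variable with $q$ degrees of freedom. Since $\E R_q^2=q$, and $R_q-\sqrt q$ converges in law to $\mathcal N(0,1/2)$, we have
\begin{equation}\label{eq:psi}
|\psi_q^{(j)}|\le q^{j/2}\quad(j\le2),\qquad\psi_q(t)=e^{-t^2/4}\cos\Big(\sqrt q\,t+\frac{q\pi}2\Big)+o(1),
\end{equation}
locally uniformly in $t$.

\begin{lemma}\label{lem:kernel}
Let $X,Y\in\G$ have norm at most $R$ and standard deviation at least $1/2$. For $0\le i,j\le2$,
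\[\|D_X^iD_Y^jk_q(X,Y)\|\lesssim q^{(i+j)/2}e^{-q\,\sd(X,Y)^2/4},\]
with a constant depending only on $R$.
\end{lemma}

\begin{proof}
The derivatives of $m$ and $c$ of order at most four are bounded. The derivative of $\gamma(X)$ is orthogonal to $\gamma(X)$, so the first derivatives of $c$ are $O(\sd)$. A derivative of $c^q$ of order $N\le4$ is a sum of terms $q(q-1)\cdots(q-r+1)c^{q-r}$, with $r\le\min\{N,q\}$, each multiplied by $r$ derivatives of $c$. At least $2r-N$ of these are of first order. Such a term is
\[\lesssim q^r\sd^{(2r-N)_+}e^{-q\sd^2/2}\lesssim q^{N/2}e^{-q\sd^2/4}.\]
We conclude by \eqref{eq:psi} and Leibniz' rule.
\end{proof}

\subsection{Two great circles}
\begin{lemma}\label{lem:circles}
Let $c(s,t):=(\cos s,\sin s)B(\cos t,\sin t)^T$, where $B$ is a $2\times2$ matrix of operator norm at most one, and let $\delta:=\sqrt{1-c(0,0)^2}$. For even $q\ge2$, with an absolute constant,
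\[|J_sJ_t\,c(s,t)^q|\lesssim\frac q{1+q\delta^2}.\]
\end{lemma}

\begin{proof}
Let $h:=q^{-1/2}$. By Taylor's formula,
\[JF=\int_0^h\int_{-s}^s(s-|r|)F''(r)\,dr\frac{ds}{\sin^2s}-2F(0)\cot h+\int_{h<|s|<\pi/2}\frac{F(s)}{\sin^2s}\,ds.\]
Thus $JF=h\int F''d\mu_2+h^{-1}\int Fd\mu_0$, where $\mu:=|\mu_0|+\mu_2$ has mass $O(1)$ and has density $O(h/s^2)$ on $|s|>h$.

The matrix $B$ is the cross-covariance of two standard Gaussian pairs. So $c(s,t)^q$ is the restriction of $k_q$ to two great circles, and Lemma \ref{lem:kernel} gives
\[|J_sJ_tc^q|\lesssim q\iint e^{-q(1-c(s,t)^2)/4}\mu(ds)\mu(dt)\lesssim q.\]
This suffices if $\delta\le4h$, so suppose $\delta>4h$.

Where $|s|,|t|\le\delta/4$, the triangle inequality gives $\sqrt{1-c^2}\ge\delta/2$. This region contributes $O(e^{-q\delta^2/16})$ to the double integral. On $|s|>\delta/4$, the density of $\mu(ds)$ is $O(h/\delta^2)$. For fixed $t$ there is $s_0$ with $1-c(s,t)^2\ge\sin^2(s-s_0)$, so the Lebesgue integral in $s$ of the exponential is $O(h)$. This region contributes $O(h^2/\delta^2)$, and so does $|t|>\delta/4$. The double integral is therefore $O(1/(q\delta^2))$.
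\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}}
By \eqref{eq:circle},
\[K_q(x,y)=\frac{a_q\rho^q}{\pi^2s_n^2}\int_{S(T_xM)}\int_{S(T_yM)}J_sJ_t\,c_{u,u'}(s,t)^q\;\|u\|_{g^f}\|u'\|_{g^f}\,du'\,du,\]
where $\rho\,c_{u,u'}(s,t)$ is the covariance of the two arguments of $P_q$. By the definition of $\rho$, Lemma \ref{lem:circles} applies to $c_{u,u'}$, with $\delta^2=1-C^2/\rho^2$. Moreover,
\[\frac1{s_n}\int_{S(T_xM)}\|u\|_{g^f}\,du=\frac{\E\|d_xf\|}{\sqrt{2\pi}}\le\lambda(x).\]
With \eqref{eq:aq}, this proves \eqref{eq:bound}. Next, summing over even $q$,
\[\sum_{q\ge Q}\frac{\rho^q}{\sqrt q\,(1+q\delta^2)}\lesssim\rho^Q\min\Big\{\frac1{\sqrt{1-\rho^2}},\frac1\delta\Big\}\lesssim\frac{\rho^Q}{\sqrt{1-C^2}},\]
because $1-C^2=(1-\rho^2)+\rho^2\delta^2$. Now \eqref{eq:tail} follows from Corollary \ref{cor:var} and the last assertion of Theorem \ref{thm:chaos}.\qed

\section{Asymptotics of the variance of the components}\label{sec:rate}
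In this section we assume \eqref{ND}, and implicit constants may depend on $M,g,f$. In charts, integrals refer to Lebesgue measure and $|\cdot|$ is the Euclidean norm.

\subsection{Almost orthogonality}
Cover $M$ by the interiors of finitely many closed coordinate balls $U$. In an interior chart put $U^-:=U$ and $U^0:=\emptyset$. In a boundary chart, $M$ corresponds to $U^-:=U\cap\{x_n\le0\}$ and $\de M$ to $U^0:=U\cap\{x_n=0\}$. By higher order reflection and normalization, we extend $g$ as a $\mC^1$ metric, and $f$ as a $\mC^2$ map into $\G$ with unit variance, to a neighbourhood of $U$. The extension is centered if $f$ is.

Call $X\colon U\to\G$ \emph{admissible} if $\|X-f\|_{\mC^1}\le\eta$. If the balls and $\eta>0$ are small enough, all admissible maps satisfy $\sigma(X)\ge1/2$ and
\begin{equation}\label{eq:bilip}
\sd(X(x),X(y))\asymp|x-y|,\qquad x,y\in U.
\end{equation}
Indeed, by \eqref{ND} the differential of $\gamma\circ X$ is uniformly close to a fixed injective linear map, and $\sd$ is comparable to the distance in $H$ on a small spherical cap. In particular, each chart contains at most one point equivalent to a given point of $M$.

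\begin{lemma}\label{lem:AO}
Let $N$ be $U$, $U^-$ or $U^0$, let $k$ be its dimension, and let $X,X'$ be admissible. Then, for $w\in L^2(N)$,
\begin{gather}
\sup_Y\int_Ne^{-q\,\sd(X(x),Y)^2/4}dx\lesssim q^{-k/2},\label{eq:AO}\\
\Big\|\int_Nw\,e_q(X)\,dx\Big\|\lesssim q^{-k/4}\|w\|_{L^2(N)},\label{eq:AO0}\\
\Big\|\int_Nw\,\big(e_q(X)-e_q(X')\big)dx\Big\|\lesssim q^{1/2-k/4}\sup_N\|X-X'\|\;\|w\|_{L^2(N)}.\label{eq:AO1}
\end{gather}
\end{lemma}

\begin{proof}
Let $x_0\in N$ minimize $\sd(X(\cdot),Y)$. Then $2\sd(X(x),Y)\ge\sd(X(x),X(x_0))\gtrsim|x-x_0|$, which gives \eqref{eq:AO}. For \eqref{eq:AO0}, expand the squared norm and use Lemma \ref{lem:kernel}, \eqref{eq:AO} and $2|w(x)w(y)|\le w(x)^2+w(y)^2$. For \eqref{eq:AO1}, write the difference as $\int_0^1De_q(X_\tau)[X-X']\,d\tau$, where $X_\tau:=\tau X+(1-\tau)X'$ is admissible. Then argue in the same way, with $i=j=1$ in Lemma \ref{lem:kernel}.
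\end{proof}

\subsection{A local limit}
Write $z_q\rightsquigarrow z$ if the sequence $z_q$ is bounded and its Ces\`aro means tend to $z$. Dominated convergence applies to this notion, since it applies to the means.

\begin{lemma}\label{lem:limit}
Let $U,V$ be two of the charts, and let $(N,N')$ be $(U^-,V^-)$ or $(U^0,V^0)$, of dimension $k$. Let $w,w'$ be continuous functions on $N,N'$. Let $A_q\colon N\to\G$ and $A_q'\colon N'\to\G$ be continuous and converge uniformly to $A$ and $A'$. Put $j_y:=(f,\de_1f,\dots,\de_kf)(y)$, and let $\tilde p(y)$ be its Lebesgue density at $0$. Then
\begin{multline*}
q^{k/2}\int_N\int_{N'}w(x)w'(y)\,k_q\Big(f(x)+\frac{A_q(x)}{\sqrt q},f(y)+\frac{A'_q(y)}{\sqrt q}\Big)dy\,dx\\
\rightsquigarrow\frac{(2\pi)^{k+1/2}}2\int_N\sum_{y\in N',\,y\sim x}w(x)w'(y)\,\tilde p(y)\re\E\big\{e^{i\e_{xy}A(x)}\,\overline{e^{iA'(y)}}\ \big|\ j_y=0\big\}dx.
\end{multline*}
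If $f,A_q,A_q'$ are centered, the left side converges along even $q$ to twice the right side. Moreover, for almost every $x\in N$, if $y\in N'$ and $y\sim x$, then $j_x$ is a linear function of $j_y$.
\end{lemma}

\begin{proof}
\emph{Step 1: the kernel.} Let $X,Y$ have unit variance and means $m,m'$, with $\gamma(X)=\gamma(Y)$. Let $B_q\to B$ and $B_q'\to B'$ in $\G$. Put $\tilde B:=B-\Cov(B,X)X$ and $\tilde B':=B'-\Cov(B',Y)Y$. Dividing $X+B_q/\sqrt q$ by its standard deviation gives $X+(\tilde B+o(1))/\sqrt q$, and similarly for $Y$. So, by \eqref{eq:k} and \eqref{eq:psi}, $k_q(X+B_q/\sqrt q,Y+B_q'/\sqrt q)$ equals, up to $o(1)$,
\begin{multline*}
\tfrac12e^{-(m^2+m'^2)/4}e^{-\Var(\tilde B-\tilde B')/2}\Big[\cos\big(\sqrt q(m-m')+\E(\tilde B-\tilde B')\big)\\+(-1)^q\cos\big(\sqrt q(m+m')+\E(\tilde B+\tilde B')\big)\Big].
\end{multline*}
We have $(-1)^qe^{i\theta\sqrt q}\rightsquigarrow0$ for all real $\theta$, by pairing consecutive terms. We also have $e^{i\theta\sqrt q}\rightsquigarrow0$ for $\theta\ne0$, by comparison with an integral. Hence the Ces\`aro limit is zero unless $X=Y$. In that case, Gaussian regression shows that it is
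\begin{equation}\label{eq:point}
\tfrac12\sqrt{2\pi}\,p_X(0)\re\E\{e^{i(B-B')}\mid X=0\}.
\end{equation}
If all variables are centered and $q$ is even, the bracket equals $2$, so the ordinary limit is twice \eqref{eq:point}.

\emph{Step 2: integration.} By Lemma \ref{lem:kernel}, \eqref{eq:AO} and the triangle inequality for $\sd$, the inner integral times $q^{k/2}$ is bounded uniformly in $x$ and $q$. So we may fix $x$. The inner integral decays exponentially unless $\sd(f(x),f(y_0))=0$ for some $y_0\in N'$. By \eqref{eq:bilip}, such a $y_0$ is unique and $x\mapsto y_0$ is bi-Lipschitz on its domain. Discarding a null set of $x$, we may thus assume that $y_0$ is in the relative interior of $N'$.

Let $\e:=c(f(x),f(y_0))=\pm1$. As $k_q$ is even in each argument, we can multiply its first argument by $\e$. Substitute $y=y_0+s/\sqrt q$. By Lemma \ref{lem:kernel} and \eqref{eq:bilip}, the integrand is dominated by a Gaussian function of $s\in\R^k$. Step 1 applies with
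\[X=\e f(x),\quad Y=f(y_0),\quad B=\e A(x),\quad B'=A'(y_0)+d_{y_0}f(s).\]
The limit is zero unless $y_0\sim x$. In that case, with $Z:=\e A(x)-A'(y_0)$, Fourier inversion for the non-degenerate Gaussian vector $j_{y_0}$ gives
\[p_X(0)\int_{\R^k}\E\{e^{iZ}e^{-i\,d_{y_0}f(s)}\mid X=0\}\,ds=(2\pi)^k\,\tilde p(y_0)\,\E\{e^{iZ}\mid j_{y_0}=0\}.\]
Together with \eqref{eq:point}, this proves both limits.

\emph{Step 3: the jets.} Fix a sign $\e$. On the set of $x\in N$ such that $f(x)=\e f(y(x))$ for some $y(x)\in N'$, the map $y(\cdot)$ is Lipschitz. Extend it to a Lipschitz map from $N$ to the convex set $N'$. Almost every point of that set is a density point at which the extension is differentiable. There $d_x(f|_N)=\e\,d_{y(x)}(f|_{N'})\circ d_xy$, which proves the last claim.
\end{proof}

\subsection{Interior and boundary terms}
Take a $\mC^1$ partition of unity on $M$, with one function $\chi$ compactly supported in the interior of each ball $U$. Define
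\[w(x,v):=\frac{\chi(x)\det g_x}{\pi s_n\|v\|_{g_x}^{n+1}},\qquad E_q(x):=e_q(f(x)).\]
The weight is even in $v$, and $|w|+|\nabla_xw|\lesssim|v|^{-n-1}$. By Theorem \ref{thm:chaos},
\begin{equation}\label{eq:T}
\begin{gathered}
\cL_f(M)[q]=\sqrt{a_q}\,\sum_UT_q^U,\\
T_q^U:=\int_{\R^n}\int_{U^-}w(x,v)\sum_\pm\big[e_q(f(x)\pm d_xf(v))-E_q(x)\big]dx\,dv.
\end{gathered}
\end{equation}
Fix $r_0>0$, smaller than the distance from the support of $\chi$ to $\de U$, such that $f+df(v)$, $f(\cdot+v)$ and $(f+df(v))(\cdot-v)$ are admissible for $|v|<r_0$. This is possible because $f$ is $\mC^2$. Put
\[F_v(x):=\int_0^1\big[E_q(x+\tau v)-E_q(x-\tau v)\big]d\tau,\]
and, for $u\in\R^n\smallsetminus\{0\}$,
\begin{align*}
I^U_q(u)&:=2q^{n/4}\int_{U^-}w(x,u)\big[e_q(f(x)+d_xf(v))-E_q(x+v)\big]dx,& v&=q^{-1/4}u,\\
B^U_q(u)&:=q^{(n-1)/4}\int_{U^0}w(x,u)\,u_nF_v(x)\,dx,& v&=q^{-1/2}u.
\end{align*}
Each is set equal to zero when the corresponding $v$ has $|v|\ge r_0$.

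\begin{lemma}\label{lem:split}
As $q\to\infty$, we have in $L^2$
\[q^{(n-1)/4}T_q^U=\int_{\R^n}I_q^U(u)\,du+\int_{\R^n}B_q^U(u)\,du+O(q^{-1/4}\log q).\]
Moreover, the following integrable bounds hold uniformly in $q$:
\begin{equation}\label{eq:dom}
\|I_q^U(u)\|\lesssim\frac{\min\{|u|^2,1\}}{|u|^{n+1}},\qquad\|B_q^U(u)\|\lesssim\frac{\min\{|u|,|u|^{-1/2}\}}{|u|^n}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The region $|v|\ge r_0$.} In \eqref{eq:T}, the term $E_q(x)$ contributes $O(q^{-n/4})$, by \eqref{eq:AO0}. For the other term fix $x$. The map $v\mapsto\gamma(f(x)+d_xf(v))$ is a central projection onto an $n$-dimensional hemisphere, with volume element comparable to $(1+|v|)^{-n-1}dv$. Since $|k_q|\le|c|^q$,
\[\Big\|\int_{|v|\ge r_0}w(x,v)\,e_q(f(x)+d_xf(v))\,dv\Big\|^2\lesssim\int_{S^n\times S^n}|\langle\theta,\theta'\rangle|^q\,d\theta\,d\theta'\lesssim q^{-n/2}.\]
So the whole region contributes $O(q^{-n/4})$.

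\emph{The region $|v|<r_0$.} Add and subtract $E_q(x\pm v)$. The sum in \eqref{eq:T} becomes
\[\sum_\pm\big[e_q(f(x)\pm d_xf(v))-E_q(x\pm v)\big]+v\cdot\nabla F_v(x),\]
because $v\cdot\nabla F_v(x)=E_q(x+v)+E_q(x-v)-2E_q(x)$. Each part is $O(|v|^2)$ for fixed $q$, so they can be integrated separately. The first gives $q^{-(n-1)/4}\int I_q^U$, by the homogeneity of $w$. For the second, integrate by parts:
\[\int_{U^-}w\;v\cdot\nabla F_v\,dx=\int_{U^0}w\,v_nF_v\,dx-\int_{U^-}(v\cdot\nabla_xw)F_v\,dx.\]
The boundary integral gives $q^{-(n-1)/4}\int B_q^U$. By Lemma \ref{lem:AO}, the last integral has norm $\lesssim q^{-n/4}|v|^{-n}\min\{1,\sqrt q|v|\}$. Its integral over $|v|<r_0$ is $O(q^{-n/4}\log q)$.

\emph{The bounds.} Since $\|f(x)+d_xf(v)-f(x+v)\|\lesssim|v|^2$, the bound on $I_q^U$ follows from \eqref{eq:AO0} and \eqref{eq:AO1}. The bound $\|B_q^U(u)\|\lesssim|u|^{1-n}$ follows from \eqref{eq:AO1} on $U^0$. Finally, if $u_n\neq0$, substitute $z=x\pm\tau v$ in the two terms of $B^U_q(u)$, so that $|u_n|\,dx\,d\tau=\sqrt q\,dz$. Each term becomes $q^{(n-1)/4}$ times the integral of $E_q(z)$ against a weight of size $O(\sqrt q\,|u|^{-n-1})$, supported on a set of volume $O(|u|/\sqrt q)$. Now \eqref{eq:AO0} on $U$ gives $\|B_q^U(u)\|\lesssim|u|^{-n-1/2}$.
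\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}
Let $I_q:=\sum_U\int I_q^U(u)du$ and $B_q:=\sum_U\int B_q^U(u)du$. These are bounded in $L^2$ by \eqref{eq:dom}. By \eqref{eq:aq}, \eqref{eq:T} and Lemma \ref{lem:split},
\begin{equation}\label{eq:reduce}
q^{n/2+1}\Var\cL_f(M)[q]=\sqrt{\pi/2}\;\|I_q+B_q\|^2+o(1).
\end{equation}
This proves the bound $O(q^{-n/2-1})$, and so $\cL_f(M)\in L^2$. By \eqref{eq:dom}, we may compute limits of scalar products for fixed $u,u'$ and fixed charts $U,V$, and integrate afterwards.

\emph{The mixed term.} By Lemma \ref{lem:kernel} and \eqref{eq:AO} on $U^-$, for fixed $u,u'$,
\[\E\{I_q^U(u)B_q^V(u')\}=O(q^{n/4+(n-1)/4-n/2})=O(q^{-1/4}).\]
Hence $\E\{I_qB_q\}\to0$.

\emph{The interior term.} Substitute $z=x+v$ in $I_q^U(u)$. The translated weight $(\mathbf 1_{U^-}w(\cdot,u))(z-v)$ converges in $L^2(U)$ to the untranslated one. By \eqref{eq:AO0}, we may replace it by the latter with an error $o(1)$. By Taylor's formula, uniformly in $z$,
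\[f(z-v)+d_{z-v}f(v)=f(z)+q^{-1/2}\big(-\tfrac12\Hess_zf(u,u)+o(1)\big).\]
So Lemma \ref{lem:limit}, with $k=n$, applies to each of the four terms of $\E\{I_q^U(u)I_q^V(u')\}$. Integrating in $u$ and $u'$, we get
\[\|I_q\|^2\rightsquigarrow\frac{(2\pi)^{n+1/2}}2\sum_{U,V}\int_{U^-}\sum_{y\in V^-,\,y\sim x}\tilde p(y)\re\E_y\big\{\alpha^U_x(\e_{xy}\Hess_xf)\,\overline{\alpha^V_y(\Hess_yf)}\big\}dx,\]
where, for a quadratic form $h$,
\begin{align*}
\alpha_x^U(h)&:=2\int_{\R^n}w(x,u)\big(e^{-ih(u,u)/2}-1\big)du\\
&\phantom{:}=-\sqrt{\frac2\pi}\,\frac{\chi(x)\sqrt{\det g_x}}{s_n}\int_{S(T_xM)}\sqrt{ih(u,u)}\,du.
\end{align*}
Here we used $\int_0^\infty(e^{-\zeta r^2}-1)r^{-2}dr=-\sqrt{\pi\zeta}$ for $\re\zeta\ge0$, with the principal root. The absolute integral is $O(\|h\|^{1/2})$, which justifies the exchange with $\E_y$.

For real $a,b$ we have $\re\big(\sqrt{ia}\,\overline{\sqrt{ib}}\big)=\sqrt{(ab)_+}$. Also, $\tilde p(y)\sqrt{\det g_y}=p(y)$. Summing the partitions of unity, we obtain
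\begin{equation}\label{eq:Ilim}
\|I_q\|^2\rightsquigarrow\frac{(2\pi)^{n+1/2}}{\pi s_n^2}\,\cI.
\end{equation}

\emph{The boundary term.} We have $f(x\pm\tau u/\sqrt q)=f(x)+q^{-1/2}(\pm\tau d_xf(u)+o(1))$, uniformly in $x$. Apply Lemma \ref{lem:limit} with $k=n-1$ for fixed $\tau,\tau'$; the bound \eqref{eq:AO0} allows us to integrate in these variables. By the last claim of that lemma, under the conditioning we have $d_xf(u)=u_n\de_nf(x)$ and $d_yf(u')=u_n'\de_nf(y)$, for almost every $x$. Therefore
\[\|B_q\|^2\rightsquigarrow\frac{(2\pi)^{n-1/2}}2\sum_{U,V}\int_{U^0}\sum_{y\in V^0,\,y\sim x}\tilde p(y)\,\E^\de_y\big\{\beta^U_x(\e_{xy}\de_nf(x))\,\beta^V_y(\de_nf(y))\big\}dx,\]
where, for $\xi\in\R$,
\[\beta_x^U(\xi):=2\int_{\R^n}w(x,u)\,u_n\int_0^1\sin(\tau u_n\xi)\,d\tau\,du.\]
For $\xi\neq0$, identity \eqref{eq:cos} gives
\[\beta_x^U(\xi)=\frac2\xi\int_{\R^n}w(x,u)\big(1-\cos(u_n\xi)\big)\,du=\frac{\chi(x)}\pi\sqrt{\det g_x}\,\|dx_n\|_{g_x}\sgn\xi.\]
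This integrand has constant sign, which justifies the exchange with $\E^\de_y$. The factor $\sqrt{\det g_x}\,\|dx_n\|_{g_x}$ is the volume density of $\de M$. Under the conditioning, $\de_nf$ and $\de_\nu f$ have the same sign. Hence
\begin{equation}\label{eq:Blim}
\|B_q\|^2\rightsquigarrow\frac{(2\pi)^{n-1/2}}{2\pi^2}\,\cB.
\end{equation}
In particular $\cB\ge0$, while $\cI\ge0$ is clear.

\emph{Conclusion.} By \eqref{eq:reduce}--\eqref{eq:Blim}, $q^{n/2+1}\Var\cL_f(M)[q]\rightsquigarrow\kappa$. Summation by parts gives \eqref{eq:rate}. If $f$ is centered, each use of Lemma \ref{lem:limit} above gives instead an ordinary limit along even $q$, with twice the value. This is \eqref{eq:termwise}.\qed

\section{Rigidity and cancellations}\label{sec:rigid}

\subsection{Proof of Theorem \ref{thm:rigid}}
Assume (a). All terms of $\cI$ are non-negative, so the term $y=x$ vanishes for almost every $x$. Its integrand is continuous in $(u,u')$, and equals $\E_x|\Hess_xf(u,u)|$ at $u'=u$. So $\Hess_xf=0$ given $j^1_xf=0$. In a chart, Gaussian regression gives
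\[\de_i\de_kf(x)=\langle b_{ik}(x),j^1_xf\rangle+Z_{ik}(x).\]
Here $b_{ik}(x)\in\R^{n+1}$ and $Z_{ik}(x)\in\G$ are continuous in $x$, and $Z_{ik}(x)$ is independent of $j^1_xf$. We have just seen that $Z_{ik}=0$ almost everywhere, hence everywhere. Along any $\mC^1$ curve, $j^1f\in\G^{n+1}$ then solves a linear differential system with continuous real coefficients. So the span of its components is locally constant, and (b) follows.

Assume (b). The span of the field is that of the components of $j_x^1f$, so the covariance is a scalar product on it. Take an orthonormal basis $X_0,\dots,X_n$ for this product, and write $f=\sum_i\Phi_iX_i$. By \eqref{ND}, $\Phi$ is an immersion into $S^n$. This is (c). Under (c), the condition $j^1_yf=0$ forces $X=0$, which gives (a).

The consequences of $\cI>0$ follow from Theorem \ref{thm:rate}. If $\de M=\emptyset$ and $n\ge2$, the immersion in (c) is a covering of $S^n$, hence a diffeomorphism. The nodal set is then $\Phi^{-1}(X^\perp)$. Its volume is continuous in $X\neq0$, and $X$ has a positive density. This gives the last assertion.\qed

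\subsection{Proof of Proposition \ref{prop:cancel}}
Let $\dim H=2n+2$. For orthonormal $X,Y\in H$, put
\[\Psi(X,Y):=\sum_{q=1}^QJ_sP_q(X\cos s+Y\sin s).\]
Let $W$ be the finite-dimensional span of these variables. The average of $\Psi$ over the rotations of $(X,Y)$ in its own plane is zero, because $J$ kills constants. So a linear form that is non-negative on all values of $\Psi$ vanishes on $W$. It follows that the convex cone generated by these values is dense in $W$, hence equal to $W$. Choose finitely many $\Psi(X_i,Y_i)$ that generate $W$ as a convex cone; this property is stable under small perturbations in $W$. Adding pairs if necessary, we may assume that the $X_i$ span $H$.

For any smooth map $f$ from $M$ to the unit sphere of $H$, formula \eqref{eq:circle} for the metric $g_0$ reads $\sum_{q=1}^Q\cL_f(dx)[q]=G_f(x)\,dx$. Here $G_f(x)\in W$ depends continuously on $j^1_xf$. Choose distinct interior points $x_i$, and a smooth map $f_0$ with $f_0(x_i)=X_i$ whose differential at $x_i$ has image $\R Y_i$. It can be taken constant outside small balls around the $x_i$. Since $\Psi(X,-Y)=\Psi(X,Y)$, each $G_{f_0}(x_i)$ is a positive multiple of $\Psi(X_i,Y_i)$.

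By Whitney's theorem \cite[Chapter 2]{Hirsch}, smooth immersions $M\to S^{2n+1}$ are $\mC^1$-dense. So there is an immersion $f$ such that the $f(x_i)$ span $H$ and the $G_f(x_i)$ generate $W$ as a convex cone. This field satisfies \eqref{ND} and has rank $2n+2$. The convex cone
\[\Big\{\int_M\varphi\,G_f\,dx:\ \varphi\in\mC^\infty(M),\ \varphi>0\Big\}\]
has every $G_f(x_i)$ in its closure, so it is all of $W$. Pick $\varphi>0$ with $\int_M\varphi\,G_f\,dx=0$. Replacing $g_0$ by $g:=\varphi^{2/(n-1)}g_0$ multiplies the nodal measure by $\varphi$. For this metric $\sum_{q=1}^Q\cL_f(M)[q]=0$, and by orthogonality each term vanishes.\qed

\end{document}
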